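\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{res}{Result}
\newcommand{\K}{\mathcal K}
\newcommand{\vk}{\varkappa}
\newcommand{\im}{\operatorname{Im}}

\title{Superexponential accuracy of a quantum wave impedance method with $\delta$-potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The iterative calculation of a quantum wave impedance is exact for combinations of steps and $\delta$-potentials. Here it is extended to an arbitrary bounded potential of finite range. It is shown that a constant level and $N$ $\delta$-barriers reproduce the scattering matrix up to a common phase, and also the bound state energies, with an error at most $N^{-(2+o(1))N}$. Neither smoothness nor smallness of the potential is required. For a system closed by a wall the impedance itself is reproduced at this rate. In general no combination of steps and $\delta$-potentials with the same number of parameters has a better exponent. The common phase is reproduced with an error $O(N^{-4})$, and this order is also shown to be sharp.
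\end{abstract}

\section{Introduction}

Zero-range potentials supply many of the exactly solvable models of quantum mechanics \cite{DO,AGHH}. In one dimension these models are conveniently treated by means of a quantum wave impedance. Hryhorchak \cite{H1} obtained the matching conditions for the impedance and an iterative formula for any combination of a piecewise constant potential and $\delta$-potentials, and proposed it as a tool for nanostructures with complicated profiles. A real profile, however, first has to be replaced by such a combination. So one needs to know how accurate a model with $N$ elements can be.

The answers known to us are power laws. A staircase approximation, studied for the impedance in \cite{H2}, is of second order for smooth potentials \cite{Pruess}. Perturbative corrections raise the order to a higher fixed value \cite{Ixaru}. Convergence of chains of $\delta$-potentials was proved in \cite{BFT}. Brasche and Fulsche \cite{BF} gave error estimates through the $H^{-1}$ distance between the potentials, which decays as a power of $N$. Chains were also fitted numerically to a transmission spectrum in separate energy windows \cite{Sai}. In the theory of splitting methods it is known that kicks placed at Gauss nodes reproduce the first order of perturbation theory very accurately, while the second order leaves a quadratic error \cite{McL,LR}. Methods with positive steps are also subject to order barriers \cite{Chin}.

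Exponential convergence is known for models of another kind. The optimal grids of Druskin, Knizhnerman and Borcea \cite{DK,BD} are finite-difference schemes fitted to the response of a system rather than to its coefficients. We borrow this principle, although such a scheme is not a Schr\"odinger equation with a potential. We also use the ratio $r/t$ of the reflection and transmission amplitudes as a coordinate on the set of potentials, as is done in the inverse resonance problem \cite{Kor}.

Our aim is to find the best accuracy which the models of \cite{H1} can reach. For any bounded potential $U$ of range $L$ we obtain a model $W_N$, made of a constant level and $N$ $\delta$-barriers, whose transmission coefficient satisfies
\[
|T_{W_N}(k)-T_U(k)|\le C\,\frac{(k_*L/2)^{2N-1}}{(2N)!},\qquad k_*=\max(k,\vk_1),
\]
for all wave numbers $k>0$. Here $\vk_1$ is the decay constant of the ground state, or zero if there are no bound states. The same bound holds for $r/t$ (Result 1). Similar bounds hold for bound states and resonances (Result 2) and for the impedance of a closed system (Result 3). We then show that the rate for $r/t$ is optimal (Result 4), and that the one remaining phase obeys a power law (Result 5).

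\section{Quantum wave impedance and scattering amplitudes}

We put $\hbar=2m=1$, $E=k^2$, and confine all potentials to $J=[-1,1]$. For a range $L$ one replaces $k$ by $kL/2$. The impedance is $Z=-2i\psi'/\psi$. In a layer of height $U_0$, and across a potential $\alpha\delta(x-a)$, it changes according to \cite{H1}
\begin{equation}\label{iter}
Z(x-d)=z\,\frac{Z(x)-z\tanh(izd/2)}{z-Z(x)\tanh(izd/2)},\qquad Z(a-0)=Z(a+0)+2i\alpha,
\end{equation}
where $z=2\sqrt{E-U_0}$. Starting from $Z(1+0)=2k$ one gets
\[
r=e^{-2ik}\,\frac{2k-Z(-1-0)}{2k+Z(-1-0)}.
\]
The potential to be modelled is
\begin{equation}\label{U}
U=u(x)+\sigma,
\end{equation}
where $u\in L^\infty(J)$ is real and $\sigma$ is a finite, possibly empty, sum of real $\delta$-potentials.

It is convenient to regard every potential $W$ as a real measure on $J$. We write $\|W\|$ for its total variation and $|W|_*=\sup|W(J')|$, where $J'$ runs over all subintervals of $J$. We also put $\hat\mu(k)=\int e^{2iks}d\mu(s)$ and $F^*(k)=F(-k)$. Positive constants $C,c$ never depend on $N$.

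The solution equal to $e^{ikx}$ for $x>1$ satisfies
\begin{equation}\label{volt}
f_W(x,k)=e^{ikx}+\int_{y>x}\frac{\sin k(y-x)}{k}\,f_W(y,k)\,dW(y).
\end{equation}
For $x<-1$ it equals $(Ae^{ikx}+Be^{-ikx})/2ik$, with the entire functions
\[
A_W=2ik-\int e^{-iky}f_W\,dW,\qquad B_W=\int e^{iky}f_W\,dW .
\]
Thus $t=2ik/A$ and $r=B/A$. Evaluating Wronskians on both sides of $J$ we get
\begin{gather}
AA^*-BB^*=4k^2,\qquad A(0)=-B(0),\label{unit}\\
A_UB_W-B_UA_W=2ik\int f_Uf_W\,d(W-U).\label{wr}
\end{gather}
For real $k$ the star is complex conjugation. In terms of $b=r/t=B/2ik$ the scattering matrix and the transmission and reflection coefficients are
\begin{equation}\label{S}
S=\frac{t}{|t|}\,\frac1{\sqrt{1+|b|^2}}\begin{pmatrix}1&b\\-\bar b&1\end{pmatrix},\qquad T=1-R=\frac1{1+|b|^2}.
\end{equation}
In $\im k\ge0$ the zeros of $A$ are simple and finite in number. They are the points $i\vk_j$, where $-\vk_j^2$ are the bound state energies, and possibly $k=0$. These standard facts \cite{DT} follow from self-adjointness and Wronskian identities, which remain valid for measures.

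Now we iterate (\ref{volt}). Let $d_i=x_{i+1}-x_i$, and let $\chi_d$ be the indicator of $[-d/2,d/2)$, with $\chi_d=0$ for $d\le0$. For $d\ge0$ we have $\hat\chi_d=\sin(kd)/k$. With $h_n=\chi_{d_1}*\dots*\chi_{d_{n-1}}$ we therefore obtain
\begin{equation}\label{rep}
B_W=\hat W+\widehat{Q[W]},\qquad A_W=2ik-W(J)-\widehat{P[W]},
\end{equation}
where
\begin{align*}
Q[W](s)&=\sum_{n\ge2}\int_{J^n}h_n\Big(s-\frac{x_1+x_n}2\Big)\,dW(x_1)\cdots dW(x_n),\\
P[W](s)&=\sum_{n\ge2}\int_{J^n}h_n\Big(s-\frac{x_n-x_1}2\Big)\,dW(x_1)\cdots dW(x_n).
\end{align*}
These functions are supported in $J$ and in $[0,2]$ respectively.

Let us estimate the kernels at a fixed $s$. For $n=2$ they take the values $0,1$ and are monotone in each $x_i$. For $n\ge3$ they are continuous, and vanish unless $x_1<\dots<x_n$. Differentiation in $x_i$ removes one indicator from the convolution, and the rest is bounded by a product of $n-3$ of the lengths $d_j$. Since $\sum d_j\le2$, the supremum and the variation in any one variable are at most $C2^n/(n-3)!$. For a function of bounded variation
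\[
\Big|\int\varphi\,d\mu\Big|\le(\sup|\varphi|+\operatorname{Var}\varphi)\,|\mu|_*,
\]
as one sees by writing its monotone parts as superpositions of indicators of intervals. So in the $n$-linear term any one of the measures may be estimated by $|\cdot|_*$ and the others by $\|\cdot\|$, and the series converge for every $\|W\|$.

We call a map $W\mapsto\K(W)\in L^\infty(J)$ \emph{admissible} if it is a real linear combination of $Q[W](s)$, $P[W](1-s)$ and terms $A_W(i\vk)e(s)$ with fixed $\vk>0$ and bounded real $e$. Let $\K'$ be its derivative at $U$. For measures of bounded total variation, and for $\|w\|_\infty\le1$, the estimates above give
\begin{equation}\label{est}
\begin{gathered}
\|\K(W)-\K(\tilde W)\|_\infty\le C|W-\tilde W|_*,\qquad \|\K'w\|_\infty\le C|w|_*,\\
\|\K(U+w)-\K(U)-\K'w\|_\infty\le C\|w\|_\infty^2 .
\end{gathered}
\end{equation}
All kernels are continuous functions of $(x_1,\dots,x_n)$ with values in $L^1(ds)$. Hence $\K(W)$ depends continuously in $L^1(J)$ on the positions and strengths of finitely many $\delta$-potentials contained in $W$.

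We shall also need a uniqueness property:
\begin{equation}\label{uniq}
\int f_Uf_W\,d\mu=0\ \text{ for all }k\quad\Longrightarrow\quad\mu=0 .
\end{equation}
Indeed, the same iteration gives $f_W=e^{ikx}\big(1+\int_0^2H(x,s)e^{2iks}ds\big)$ with a bounded $H$. Hence $f_Uf_W=e^{2ikx}+\int_x^\infty H_1(x,y)e^{2iky}dy$, with $H_1$ bounded and compactly supported. Inverting the Fourier transform we find that $\mu$ has the density $-\int_{x\le y}H_1(x,y)\,d\mu(x)$. This is a homogeneous Volterra equation, so $\mu=0$.

Dots will denote derivatives with respect to the potential at $U$ in a direction $w\in L^\infty(J)$. By (\ref{wr}) and (\ref{uniq}),
\begin{equation}\label{lin}
\dot A\equiv\dot B\equiv0\quad\Longrightarrow\quad w=0 .
\end{equation}

\section{Matching condition for a chain of $N$ $\delta$-potentials}

Choose a level $U_b$ and $c_0>0$ such that $u-U_b\ge2c_0$ almost everywhere. For a real $w$ with $\|w\|_\infty\le c_0$ the density $\varrho=u-U_b+w$ is positive and bounded. Let $x_j\in(-1,1)$ and $\alpha_j>0$ be the nodes and weights of its $N$-point Gauss rule. Our model is
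\begin{equation}\label{model}
W(w)=U_b\mathbf 1_J+\sigma+\sum_{j=1}^N\alpha_j\delta(x-x_j)=U+w+\nu,
\end{equation}
where $\nu=\sum_j\alpha_j\delta(x-x_j)-\varrho$. It is solved exactly by (\ref{iter}). If $\operatorname{ess\,inf}u>0$ one can take $U_b=0$.

The measure $\nu$ has bounded total variation and annihilates polynomials of degree below $2N$. We interpolate $e^{2iks}$ at $2N$ Chebyshev points and use the integral form of the remainder. This gives, for all complex $k$,
\begin{equation}\label{gauss}
|\hat\nu(k)|\le2\|\nu\|\,\frac{|k|^{2N}}{(2N)!}\,e^{2|\im k|}.
\end{equation}
The weight $\alpha_j$ is the minimum of $\int\Pi^2\varrho\,dx$ over polynomials with $\deg\Pi<N$ and $\Pi(x_j)=1$. Comparison with the weight $(1-x^2)^{-1/2}$ gives $\alpha_j\le C/N$. By the Chebyshev--Markov--Stieltjes inequalities \cite[\S3.41]{Sz},
\[
\sum_{i<j}\alpha_i\le\int_{-1}^{x_j}\varrho\,dx\le\sum_{i\le j}\alpha_i .
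\]
Consequently
\begin{equation}\label{nu}
|\nu|_*\le C/N .
\end{equation}

With $w=0$ only the term $\hat W$ in (\ref{rep}) is reproduced with the accuracy (\ref{gauss}). We choose $w$ so that it cancels the error of all the other terms. Let $\K$ be admissible, and assume that $I+\K'$ is injective on $L^\infty(J)$. The matching condition is
\begin{equation}\label{match}
w+\K(W(w))-\K(U)=0 .
\end{equation}

By the Arzel\`a--Ascoli theorem applied to primitives, closed balls of $L^\infty(J)$ are compact in the norm $|\cdot|_*$. By (\ref{est}) the operator $\K'$ is therefore compact, and $I+\K'$ has a bounded inverse. Thus (\ref{match}) is the fixed point equation of
\[
\Theta(w)=(I+\K')^{-1}\big[\K'w+\K(U)-\K(W(w))\big].
\]
Formulas (\ref{est}) and (\ref{nu}) give $\|\Theta(w)\|_\infty\le C_1(\|w\|_\infty^2+1/N)$. So for large $N$ the ball $\|w\|_\infty\le2C_1/N$ is mapped into itself.

The map $\Theta$ is continuous in the norm $|\cdot|_*$. Indeed, the nodes and weights are continuous functions of the moments of $\varrho$, so the bracket is continuous with values in $L^1$, and hence in $|\cdot|_*$. The operator $(I+\K')^{-1}=I-(I+\K')^{-1}\K'$ is bounded in $|\cdot|_*$ by (\ref{est}). Schauder's theorem now gives a solution of (\ref{match}).

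Denote the corresponding model by $W_N$. Adding (\ref{model}) and (\ref{match}) we arrive at
\begin{equation}\label{key}
\big[W_N+\K(W_N)\big]-\big[U+\K(U)\big]=\nu,\qquad |W_N-U|_*\le C/N .
\end{equation}
The whole nonlinear error has become the error of a linear Gauss rule.

\section{Scattering case for an arbitrary potential}

Without bound states we simply take $\K=Q$. In their presence a finite correction is used to secure the injectivity of $I+\K'$. Let $\vk_1>\vk_2>\dots$ correspond to the bound states of $U$. Take a real $\tau$ such that
\begin{equation}\label{tau}
A_U(-i\vk_l)+4\tau\vk_l^2\ne0\quad\text{for all }l .
\end{equation}
The functions $1,e^{\pm2\vk_ls}$ are linearly independent. So there are bounded real functions $e_j$ on $J$ with
\[
\hat e_j(0)=0,\qquad \hat e_j(-i\vk_l)=0,\qquad \hat e_j(i\vk_l)=\tau\delta_{jl}B_U(i\vk_l).
\]
We put
\[
\K(W)=Q[W]+\sum_jA_W(i\vk_j)\,e_j .
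\]
Note that $(B_UB_U^*)(i\vk_l)=4\vk_l^2$ by (\ref{unit}).

Let us check the injectivity. If $w+\K'w=0$, then $\dot B=-\sum_j\dot A(i\vk_j)\hat e_j$. Differentiation of (\ref{unit}) gives
\begin{equation}\label{dunit}
\dot AA^*+A\dot A^*=\dot BB^*+B\dot B^* .
\end{equation}
At $k=i\vk_l$ this reads $\dot A(i\vk_l)\,[A_U(-i\vk_l)+4\tau\vk_l^2]=0$. Hence $\dot A(i\vk_l)=0$, $\dot B\equiv0$ and $\dot A(0)=-\dot B(0)=0$. It follows that $\dot A/A$ is holomorphic in $\im k\ge0$. By (\ref{rep}) it tends to zero at infinity, and by (\ref{dunit}) its real part vanishes on the real axis. So $\dot A\equiv0$, and $w=0$ by (\ref{lin}).

Thus (\ref{key}) applies. With $a_j=A_{W_N}(i\vk_j)$ its Fourier transform is
\begin{equation}\label{Bdiff}
B_{W_N}-B_U=\hat\nu-\sum_ja_j\hat e_j .
\end{equation}
We substitute this into (\ref{unit}) for $W_N$ at $k=i\vk_l$ and obtain
\[
a_l\big[A_{W_N}(-i\vk_l)+4\tau\vk_l^2\big]=O\big(|\hat\nu(i\vk_l)|+|\hat\nu(-i\vk_l)|\big).
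\]
By (\ref{rep}), (\ref{est}) and (\ref{key}), $A_{W_N}\to A_U$ locally uniformly. So the bracket tends to the nonzero number (\ref{tau}), and (\ref{gauss}) gives
\begin{equation}\label{al}
|a_l|\le C\vk_1^{2N}/(2N)! .
\end{equation}
Since $\hat e_j(0)=0$, we have $|\hat e_j(k)|\le C|k|e^{2|\im k|}$. Thus for all complex $k$
\begin{equation}\label{main}
|B_{W_N}-B_U|\le C|k|e^{2|\im k|}\Delta_N(k),\qquad \Delta_N(k)=\frac{\max(|k|,\vk_1)^{2N-1}}{(2N)!}.
\end{equation}
Both $T$ and $S|t|/t$ in (\ref{S}) are Lipschitz functions of $b$. We have proved the following.

\begin{res}
Let $U$ be any potential (\ref{U}) and $U_b<\operatorname{ess\,inf}u$. For every sufficiently large $N$ there is a model $W_N$ of the form (\ref{model}), with $0<\alpha_j\le C/N$, such that for all $k>0$
\[
|b_{W_N}-b_U|+|T_{W_N}-T_U|+\|S_{W_N}-e^{i\theta_N}S_U\|\le C\Delta_N(k).
\]
Here $\theta_N=\arg(t_{W_N}/t_U)$, and $C$ does not depend on $N$ or $k$.
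\end{res}

In a fixed energy window the error is at most $N^{-(2+o(1))N}$. The same model remains exponentially accurate on the growing range $k\le cN$, for any $c<2/e$.

\section{Bound states case for an arbitrary potential}

We keep the same model. The functions $A_{W_N}-2ik$ are uniformly bounded in $\im k\ge0$, and $A_{W_N}\to A_U$ locally uniformly. By Hurwitz's theorem, for large $N$ the function $A_{W_N}$ has exactly one zero near each $i\vk_j$. Its only other possible zero in the upper half-plane lies near $k=0$, and only when $A_U(0)=0$. But then (\ref{unit}) and (\ref{main}) give $A_{W_N}(0)=0$ exactly, so no false bound state appears. Since the zeros $i\vk_j$ are simple, they are shifted by $O(|a_j|)$.

Now let $k_0$ be a resonance, that is, a zero of $A_U$ in the lower half-plane. Suppose that it has multiplicity $\ell$ and that $\operatorname{Re}k_0\ne0$, so that $A_U(-k_0)\ne0$. There are $\ell$ zeros $k'$ of $A_{W_N}$ which tend to $k_0$. At each of them (\ref{unit}) gives
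\[
A_UA_U^*=B_UB_U^*-B_{W_N}B_{W_N}^* .
\]
Hence $|k'-k_0|^\ell\le C\Delta_N(k')$. In particular $|k'-k_0|=O(1/N)$, so that $\Delta_N(k')\le C\Delta_N(k_0)$. Together with (\ref{al}) this gives the next result.

\begin{res}
For large $N$ the model of Result 1 has exactly as many bound states as $U$, and their energies differ from those of $U$ by at most $C\vk_1^{2N}/(2N)!$. A resonance $k_0$ of multiplicity $\ell$ off the imaginary axis is reproduced with an error $O(\Delta_N(k_0)^{1/\ell})$.
\end{res}

\section{Impedance of a system closed by a wall}

Let an impenetrable wall stand at $x=1$. The solution which vanishes there is
\[
\varphi=\frac{e^{-ik}f(x,k)-e^{ik}f(x,-k)}{2ik}.
\]
It is even in $k$ and has $\varphi'(1)=1$. For $x<-1$ it is proportional to $Ge^{ikx}+Fe^{-ikx}$, where
\[
F=B+e^{2ik}A^*,\qquad G=e^{2ik}F^*=2ik\,e^{ik(1-x)}(\varphi'+ik\varphi).
\]
So the reflection amplitude is $r=F/G$. As $\varphi$ and $\varphi'$ cannot vanish together, $G$ and $G^*$ have no common zero except $k=0$, where the order is at most two. In particular $G\ne0$ for real $k\ne0$.

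This time we take $\K(W)(s)=Q[W](s)-P[W](1-s)$. From (\ref{rep}) and $F(0)=0$ we get
\begin{equation}\label{F}
F_W=-2ike^{2ik}+\int_J\big(e^{2iks}-e^{2ik}\big)\,d\big(W+\K(W)\big)(s).
\end{equation}
If $w+\K'w=0$, then $\dot F=0$, that is, $\dot A=-e^{2ik}\dot B^*$. Now (\ref{dunit}) becomes $\dot AG^*+\dot A^*G=0$. Thus $\dot A/G$ is odd and has no pole except possibly a simple one at $k=0$. It tends to zero at infinity in the upper half-plane, where $G=2ik+O(1)$, and by oddness also in the lower one. By Liouville's theorem $\dot A=\mathrm{const}\cdot G/k$. Since $\dot B\to0$ on the real axis by the Riemann--Lebesgue lemma, the constant is zero. So $\dot A\equiv\dot B\equiv0$, and $w=0$.

Hence (\ref{key}) applies again. Together with (\ref{F}) and $\hat\nu(0)=0$ it gives $F_{W_N}-F_U=\hat\nu$, and we can use (\ref{gauss}).

\begin{res}
For a potential (\ref{U}) closed by a wall and all large $N$ there is a model (\ref{model}) which reproduces the complex amplitude $r$ with an error at most $Ck^{2N}/(2N)!$ on any compact interval of positive $k$. The same holds for the input impedance $Z(-1-0)$ away from its poles.
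\end{res}

\section{Limit of accuracy for an arbitrary combination of steps and $\delta$-potentials}

Fix a window $I=[k_1,k_2]$ with $0<k_1<k_2$, and a number $\gamma>0$. Let $\mathcal P_p$ be the set of potentials on $J$ which consist of $n_1$ $\delta$-potentials and a piecewise constant part with $n_2$ interior jumps, where $2n_1+2n_2+1\le p$. All strengths and heights are at most $p^\gamma$ in modulus. These are the models of \cite{H1} with at most $p$ real parameters. Put
\[
\mathcal E_p(u)=\inf_{W\in\mathcal P_p}\ \sup_{k\in I}|b_W-b_u| .
\]
For $\sigma=0$ and large $N$ we have $W_N\in\mathcal P_{2N+1}$. So $\mathcal E_p(u)\le p^{-(1+o(1))p}$ for every bounded $u$. We are going to bound $\mathcal E_p$ from below by counting sign patterns, following Warren \cite{War}.

The series for $Q$ starts with $n=2$. So there is $\eta>0$ such that $Q$ has Lipschitz constant at most $1/2$ on the ball $\|u\|_\infty\le2\eta$. Fix $u_0$ with $\|u_0\|_\infty<\eta$ and $0<\varepsilon<1$. Take an even $m$ between $(1+\varepsilon)p$ and $(1+\varepsilon)p+2$. Let $X(W)\in\mathbb R^m$ list the real and imaginary parts of $B_W$ at $m/2$ equally spaced points of $I$.

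First we show that the vectors $X(u)$ fill a cube. Given a vector in $[-\beta,\beta]^m$, we look for a function $y$ with
\[
\hat y(k)=\Pi(k)\left(\frac{\sin(2k/(m+1))}{2k/(m+1)}\right)^{m+1},\qquad\deg\Pi<m .
\]
We require $\hat y$ to take the given values at our points and the conjugate values at the opposite points. The second factor is the transform of a spline supported in $J$, and it exceeds $1/2$ on $I$ for large $m$. The denominators in Lagrange's formula are at least $c^m$, so $|\Pi(k)|\le C^m\beta(1+|k|)^{m-1}$. Therefore $y$ is real, is supported in $J$, and satisfies
\[
\|y\|_\infty\le\frac1\pi\int|\hat y|\,dk\le(C_2m)^m\beta .
\]
Put $\beta=(2C_2m)^{-m}$. By the contraction principle the equation $u+Q[u]=u_0+Q[u_0]+y$ has a solution with $\|u-u_0\|_\infty\le2^{1-m}$. For it $B_u=B_{u_0}+\hat y$. Thus such potentials realize the whole cube $X(u_0)+[-\beta,\beta]^m$.

Next we count how much of the cube the models can reach. There are at most $2^p$ orderings of $\delta$-potentials and jumps. For each ordering, $X(W)$ is obtained by multiplying transfer matrices, and is an entire function of the normalized parameters $\omega\in[-1,1]^p$. On the complex polydisc of radius 2 it is bounded by $\exp(p^{C})$. Its Taylor polynomial of some degree $d\le p^{C'}$ therefore approximates it on $[-1,1]^p$ to within $e^{-p^2}$.

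Divide the cube into $\Lambda^m$ equal cubes, where $\Lambda$ is bounded by a power of $p$. Suppose that every centre lies within $\beta/2\Lambda$ of some $X(W)$, $W\in\mathcal P_p$, in the maximum norm. Then for large $p$ the Taylor polynomials take values inside every small cube. Subtracting the grid levels from their components, we obtain $m(\Lambda+1)$ polynomials for each ordering, and altogether at least $\Lambda^m$ sign patterns. Warren's theorem \cite{War} states that $M\ge p$ real polynomials of degree at most $d$ in $p$ variables have at most $(4edM/p)^p$ patterns of nonzero signs. Hence
\[
\Lambda^m\le2^p\big(4edm(\Lambda+1)/p\big)^p\le(C_3d\Lambda)^p ,
\]
which implies $\Lambda^\varepsilon\le C_3d$. This is false for $\Lambda=\lceil(2C_3d)^{1/\varepsilon}\rceil$.

So one of the centres, which is $X(u)$ for some $u$ close to $u_0$, lies at a distance at least $\beta/2\Lambda$ from all models. For large $p$ this gives $\mathcal E_p(u)>p^{-(1+2\varepsilon)p}$. Since $\mathcal E_p$ is continuous in $u$ and $u_0$ is arbitrary, the potentials which satisfy this inequality for some $p\ge p_0$ form an open dense subset of the ball $\|u\|_\infty<\eta$. It remains to apply Baire's theorem.

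\begin{res}
For every $\varepsilon>0$ and every sufficiently large $p$ there is a potential with $\|u\|_\infty<\eta$ and $\mathcal E_p(u)>p^{-(1+\varepsilon)p}$. For a residual set of potentials in this ball
\[
\liminf_{p\to\infty}\frac{\ln(1/\mathcal E_p(u))}{p\ln p}=1 .
\]
\end{res}

\section{Phase of the transmitted wave}

It remains to study $\theta_N$. Let $\sigma=0$ and $k\in I$. By Section 5, after the bound state zeros are removed with Blaschke factors, the ratio $A_{W_N}/A_U$ is holomorphic and nonzero in $\im k\ge0$, and equals $1+O(1/k)$ at infinity. By Result 2 the Blaschke factors of $W_N$ and $U$ agree to within $O(\Delta_N)$. The dispersion relation for the logarithm of the ratio gives, modulo $2\pi$,
\[
\theta_N(k)=\frac{2k}\pi\,\mathrm{v.p.}\!\int_0^\infty\frac{\lambda(\xi)\,d\xi}{\xi^2-k^2}+O(\Delta_N(k)),\qquad
\lambda=\frac12\ln\frac{1+|b_{W_N}|^2}{1+|b_U|^2}.
\]
By (\ref{main}), $\lambda$ is exponentially small for $\xi\le N/2$. By Cauchy's estimate so is $\lambda'$ near $I$. With $D=B_{W_N}-B_U$, the rest of the integral is at most
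\[
C\int_{N/2}^\infty\xi^{-4}|D|\,(|D|+|B_U|)\,d\xi .
\]
Plancherel's theorem for the primitive of $\nu$, together with (\ref{nu}), gives $\int\xi^{-2}|\hat\nu|^2d\xi\le CN^{-2}$. By (\ref{Bdiff}) and (\ref{al}) we then have $\int_{N/2}^\infty\xi^{-4}|D|^2d\xi\le CN^{-4}$. The same bound holds for $B_U$, because $u+Q[u]\in L^2$. The Cauchy--Schwarz inequality now yields $\theta_N=O(N^{-4})$.

To see that a power law cannot be avoided, consider the smooth barrier
\begin{equation}\label{rigid}
U(x)=k_1^2+\frac2{(x+2)^2},\qquad x\in J .
\end{equation}
Let $W$ be any combination of steps and $\delta$-potentials on $J$, with $\|W\|\le M$ and at most $n\ge1$ nodes (jumps and $\delta$-potentials). Put $\varepsilon=\sup_I\|S_W-S_U\|$. We may assume that $\varepsilon$ is small, since otherwise the bounds below are trivial. The transfer matrices of $W$ and $U$ differ by $O(\varepsilon)$ on $I$, and their derivatives in the energy are bounded.

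As $\varepsilon\to0$, any weak limit of such $W$ has the same $A$ and $B$ as $U$ on $I$, and hence everywhere. By (\ref{wr}) and (\ref{uniq}) the limit is $U$. The Born series has continuous kernels, so solutions with given data at $1+0$ converge uniformly on $J$. Their derivatives have bounded variation and converge in $L^1$.

Let $v$ be the solution for $W$ at $E=k_1^2$ with $v(1)=1/3$ and $v'(1+0)=-1/9$. For $U$ this solution is $1/(x+2)$. So $v\ge1/6$, and $y=v'/v$ is bounded and tends to $-1/(x+2)$ in $L^1$. For a solution $\psi$ at $E=k_1^2+q^2$ we make the Darboux transformation $\phi=\psi'-y\psi$. Then
\[
(v\phi)'=-q^2v\psi,\qquad\phi''=(Y-q^2)\phi,\qquad Y=y^2-y'=2y^2-W+k_1^2 .
\]
For $W=U$ we have $Y=0$. Let $q^2$ run over a closed interval inside $(0,k_2^2-k_1^2)$, and choose $\psi$ so that $\phi$ has the Cauchy data of $e^{iqx}$ at $1+0$. Then its data at $-1-0$ differ from those of $e^{iqx}$ by $O(\varepsilon)$. By the first equation $\phi\to e^{iqx}$ uniformly on $J$.

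Put $g=|\phi|^2$. Since $\im(\bar\phi\phi')=q$, the increment of $\arg\phi$ over $J$ is $q\int_Jg^{-1}dx$. Thus $\int_Jg^{-1}dx=2+O(\varepsilon)$. On the other hand, we have the usual dwell time identity
\[
(\bar\phi\,\partial_E\phi'-\bar\phi'\,\partial_E\phi)'=-g .
\]
It expresses $\int_Jg\,dx$ through the data at the ends. We average it over the energy with a smooth nonnegative weight of unit mass, supported in our interval, and integrate by parts in the terms which contain $\partial_E$ of the error of the data. The average is $2+O(\varepsilon)$. Since $g+g^{-1}-2=(g-1)^2/g$ and $g$ is bounded, for at least one $q$
\begin{equation}\label{gsmall}
\int_J(g-1)^2dx\le C\varepsilon .
\end{equation}

The nodes divide $J$ into at most $n+1$ cells. Inside a cell $W$ is constant, and
\[
2gg''-g'^2-4(Y-q^2)g^2=4q^2,\qquad g'''=4(Y-q^2)g'+2Y'g,\qquad Y'=4y(y^2-Y).
\]
Call a cell good if $|W|\le2M$ on it and it contains a point $x_0$ with $|y(x_0)|\ge1/6$. For small $\varepsilon$ the good cells have total length at least 1, and on them $g$ has four bounded derivatives.

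The numbers $g-1,g',g'',g'''$ cannot all be small at $x_0$. Otherwise the first equation would make $Y$ small and the second would make $Y'$ small, contrary to the third. Taylor's formula, applied on a sufficiently short part of the cell around $x_0$, then gives $\int(g-1)^2dx\ge ch^7$ over a good cell of length $h$. Summing over the cells, and using H\"older's inequality and (\ref{gsmall}), we get $\varepsilon\ge cn^{-6}$.

Suppose finally that the piecewise constant part of $W$ is a single level $U_b$. Then $Y=2y^2-U_b+k_1^2$ inside the cells. The limit $2/(x+2)^2$ of $2y^2$ is strictly monotone, so $|Y|\ge c$ on a set of measure at least 1, whatever $U_b$ is. At points of this set already $g-1,g',g''$ cannot all be small. So $h^7$ is replaced by $h^5$, and $\varepsilon\ge cn^{-4}$.

\begin{res}
For every bounded potential the model of Result 1 satisfies $\sup_I\|S_{W_N}-S_U\|\le CN^{-4}$. For the potential (\ref{rigid}) and any $M$, every combination $W$ of steps and $\delta$-potentials on $J$ with $n$ nodes and $\|W\|\le M$ has $\sup_I\|S_W-S_U\|\ge cn^{-6}$. If $W$ consists of one level and $n$ $\delta$-potentials, the error is at least $cn^{-4}$.
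\end{res}

\section{Conclusions}

The iterative formula of \cite{H1} is exact for steps and $\delta$-potentials. We have shown that, with suitably placed $\delta$-barriers, the same formula describes any bounded potential of finite range with superexponential accuracy. One chain serves for all energies, and gives the transmission and reflection coefficients, the bound states and the resonances. The accuracy $p^{-(1+o(1))p}$ for the ratio $r/t$ is the best that $p$ parameters can give in general. The only quantity in the scattering matrix of an open system which does not share this rate is its common phase, and for the phase a power law is unavoidable.

The chain is defined by the matching condition (\ref{match}), whose solvability was proved by a fixed point theorem. We have not proved the convergence of a particular algorithm for solving it, and our constants depend on the potential in a non-explicit way. Once the chain is found, every further energy costs only $O(N)$ steps of (\ref{iter}). This makes it a compact equivalent circuit for a nanostructure of complicated geometry.

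\end{document}
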